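\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Detonation stability in the ZND limit: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zumbrun's theorem that, for small viscosity, the
nonstable spectrum of a strong detonation wave is determined by those of
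the limiting ZND detonation and of the viscous Neumann shock. All
frequencies that are small compared with the inverse viscosity are treated
at once. There the Evans function is the product of a row vector and a flux
jump, whose limits follow from one Gronwall estimate and weak compactness.
The other frequencies require only Lyapunov's quadratic forms. We also show
by an example that a nondegeneracy condition, left implicit in one
consequence of the original theorem, cannot be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the reactive Navier--Stokes (rNS) system for a one-step
reaction, in the abstract form used in \cite{Z1}:
\begin{equation}\label{rNS}
\begin{aligned}
u_t+f(u)_x&=\eps(B(u)u_x)_x+kq\varphi(u)z,\\
z_t&=\eps(\nu(u,z)z_x)_x-k\varphi(u)z.
\end{aligned}
\end{equation}
The unknown $W=(u,z)$ consists of gas variables $u\in\R^n$ and a reactant
fraction $z\in\R$. The heat release $q\in\R^n$ and the rate $k>0$ are fixed,
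and $\eps>0$ is small. Putting $\eps=0$ gives the Zeldovich--von
Neumann--D\"oring (ZND) system.

A \emph{strong detonation} of speed $s>0$ is a traveling wave joining
$W_-=(u_-,0)$ at $-\infty$ to $W_+=(u_+,1)$ at $+\infty$, where
\[
\varphi_-:=\varphi(u_-)>0,\qquad \varphi(u_+)=0,\qquad d\varphi(u_+)=0,
\]
all eigenvalues of $df(u_+)$ lie below $s$, and exactly one eigenvalue of
$df(u_-)$ lies above $s$. A ZND profile $\bar W^0$ equals $W_+$ for $x>0$,
jumps at $x=0$ to a state $W_*=(u_*,1)$, and relaxes smoothly to $W_-$ on
$x<0$. The jump is called the \emph{Neumann shock}. In the viscous profiles
$\bar W^\eps$, constructed in \cite{GS,W}, it becomes a layer of width $\eps$.

The stability of ZND profiles has been studied since Erpenbeck \cite{Er};
see \cite{LS,JLW,HuZ}. For viscous profiles, spectral stability is known to
give nonlinear stability \cite{LRTZ,TZ}. Roquejoffre and Vila \cite{RV}
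treated the limit $\eps\to0$ for Majda's scalar model. For systems, it was
conjectured in \cite{LRTZ} and proved by Zumbrun \cite{Z1} that stability in
this limit is decided by the ZND profile and the viscous Neumann shock. The
survey \cite{Z3} describes the same proof, and we know of no other. Here we
give a simpler one. Beyond textbook analysis and matrix perturbation theory,
it quotes only the classical Lemma \ref{dich} on asymptotically constant
linear ODE.

\subsection{Assumptions}

The structural hypotheses are those of \cite{Z1}.
\begin{itemize}
\item[(H0)] $f,B,\varphi,\nu$ are $C^2$.
\item[(H1)] Near the closure of the range of $\bar u^0$, the eigenvalues of
$df$ are real, distinct and different from $s$.
\item[(H2)] Near the closures of the ranges of the profiles, $\nu>0$ and
$B=\diag(0,b)$, where the spectrum of $b$ has positive real part. In the same
block decomposition $df_{11}$ and $df_{12}$ are constant, and the eigenvalues
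of $df_{11}$ are real, semisimple and on one side of $s$.
\item[(H3)] For $u$ as in (H1), $\xi\in\R$ and some $\theta>0$,
$\Re\,\sigma(-i\xi\,df-\xi^2B)\le-\theta\xi^2/(1+\xi^2)$.
\end{itemize}
On the profiles we assume the following.
\begin{itemize}
\item[(P1)] There is a ZND profile $\bar W^0$, along which $df-s$ is invertible.
\item[(P2)] The matrix $df_{11}-s$ is invertible, and the Neumann shock has a
viscous profile $\hat W=(\hat u,1)$, that is, a solution of
$B(\hat u)\hat u'=f(\hat u)-f(u_+)-s(\hat u-u_+)$ running from $u_*$ to $u_+$.
\item[(P3)] For small $\eps>0$ there are viscous profiles $\bar W^\eps$ with
\begin{equation}\label{P3}
|\partial_x\bar W^\eps|\le C\eps^{-1}e^{-\theta|x|/\eps}
+Ce^{\theta x}\mathbf 1_{x<0}.
\end{equation}
As $\eps\to0$, $\bar W^\eps\to\bar W^0$ in $C^1_{\rm loc}(-\infty,0)$ and
$\bar W^\eps(\eps\,\cdot)\to\hat W$ in $C^1_{\rm loc}(\R)$.
\end{itemize}

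\begin{remark}
In \cite{Z1}, (P3) consists of three error estimates for derivatives of
order up to two. As printed in the arXiv version, the estimate on
$[-\delta,0]$ omits the outer term $\bar W^0-W_*$, and so conflicts at
$x=-\delta$ with the estimate on $(-\infty,-\delta]$. With that term restored,
the estimates of orders zero and one imply our (P3), because $\bar W^0$ and
$\hat W$ approach their end states exponentially. We need no rate of
convergence.
\end{remark}

\subsection{Main results}

Let $D_{ZND}(\lambda)$, $D^\eps_{rNS}(\lambda)$ and $D_{NS}(\zeta)$ be the
stability determinants of $\bar W^0$, $\bar W^\eps$ and $\hat W$; they are
defined in Sections \ref{s:ZND} and \ref{s:rNS}. A profile is \emph{weakly
stable} if its determinant has no zero in the open right half-plane. It is
\emph{strongly stable} if the only zero in the closed right half-plane is a
simple zero at the origin.

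\begin{theorem}[Zumbrun \cite{Z1}]\label{main}
Assume (H0)--(H3) and (P1)--(P3). There is $\eta_0>0$ such that $D_{ZND}$ and,
for small $\eps$, $D^\eps_{rNS}$ continue analytically to
$\Re\lambda>-\eta_0$. Let $0<\eta<\eta_0$ and let $C$ be sufficiently large.
\begin{itemize}
\item[(i)] For small $\eps$, $D^\eps_{rNS}$ has no zero with
$\Re\lambda\ge-\eta$ and $|\lambda|\ge C/\eps$.
\item[(ii)] Let $\lambda$ range over the zeros of $D^\eps_{rNS}$ with
$\Re\lambda\ge-\eta$ and $C\le|\lambda|\le C/\eps$. As $\eps\to0$, the points
$\eps\lambda$ accumulate only at zeros of $D_{NS}(\zeta)/\zeta$ in
$\Re\zeta\ge0$. Each zero of $D_{NS}$ of order $m$ in $\Re\zeta>0$ is the limit
of exactly $m$ of these points.
\item[(iii)] Let $C_0>0$, and suppose that $D_{ZND}\neq0$ on
$\{\Re\lambda=-\eta,\ |\lambda|\le C_0\}$, with $\eta<C_0$. The zeros of
$D^\eps_{rNS}$ in $\{\Re\lambda\ge-\eta,\ |\lambda|\le C_0\}$ accumulate, as
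$\eps\to0$, only at zeros of $D_{ZND}$. Each zero of $D_{ZND}$ of order $m$ in
this set is the limit of exactly $m$ zeros of $D^\eps_{rNS}$.
\end{itemize}
If $\hat W$ and $\bar W^0$ are strongly stable, then so is $\bar W^\eps$ for all
small $\eps$. If $\bar W^\eps$ is weakly stable for all small $\eps$, then
$\hat W$ is weakly stable, and so is $\bar W^0$ unless $D_{ZND}\equiv0$.
\end{theorem}

\begin{proof}
Propositions \ref{pI}, \ref{pII} and \ref{pIII} continue the subspaces that
define $D^\eps_{rNS}$ to three regions, which for small $\eps$ cover
$\Re\lambda>-\eta_0$. We may take the overlaps to be annuli intersected with
this half-plane. They are connected and meet $\Re\lambda>0$, so the
continuations agree on them.

Assertion (i) is Proposition \ref{pIII}, and (iii) follows from Proposition
\ref{pI}(a) by Hurwitz's theorem.

In (ii), every accumulation point has $\Re\zeta\ge0$, and a nonzero one is a
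zero of $D_{NS}$ by Proposition \ref{pII}. Let $\Delta$ be the constant
\eqref{Delta}. If $\Delta=0$, the origin is itself a zero of
$D_{NS}(\zeta)/\zeta$, by Proposition \ref{pI}(c). If $\Delta\ne0$, Proposition
\ref{pI}(b) excludes zeros with $C\le|\lambda|\le1/(C\eps)$ for large $C$ and
small $\eps$, so the origin is not an accumulation point. The second half of
(ii) follows from Proposition \ref{pII} and Hurwitz's theorem, since by
Proposition \ref{pIII} the zeros of $D_{NS}$ in $\Re\zeta>0$ are isolated and
bounded.

If $\hat W$ and $\bar W^0$ are strongly stable, (i)--(iii) leave $D^\eps_{rNS}$
at most one zero in $\Re\lambda\ge0$, counted with multiplicity, and
$D^\eps_{rNS}(0)=0$ by Proposition \ref{pI}(a). Finally, by (ii) and (iii), an
isolated zero of $D_{NS}$ or $D_{ZND}$ with positive real part forces such a
zero of $D^\eps_{rNS}$ for all small $\eps$.
\end{proof}

\begin{remark}
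The exception $D_{ZND}\equiv0$ is not stated in \cite{Z1}. The last assertion is
deduced there from (iii), whose hypothesis excludes this case. Appendix
\ref{s:ex} shows that the assertion is false without the exception. It cannot
occur when $\Delta\neq0$, in particular when $\hat W$ is strongly stable.
Indeed, a diagonal argument in Proposition \ref{pI}(a),(b) gives
$D_{ZND}(\lambda)/\lambda\to c_*\Delta$ as $\lambda\to\infty$, with $c_*\ne0$;
compare \cite{Z2}.
\end{remark}

\subsection{Discussion and open problems}

Most of the work in \cite{Z1} concerns the range $|\eps\lambda|\ll1$, which is
split in two. Slow and fast modes are decoupled by a chain of coordinate
changes, justified by conjugation, convergence and tracking lemmas. For bounded
$\lambda$ the translational mode is then differentiated in $\eps$. For large
$\lambda$ the slow eigenvalues are expanded to second order, and solutions are
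matched at a logarithmic distance from the layer. High frequencies are quoted
from \cite{MaZ}. We use none of these steps, relying instead on three
observations.

First, only one characteristic enters the shock from the left. Among solutions
without fast growth at $-\infty$, the decaying ones are therefore singled out
by one linear condition: the incoming amplitude vanishes. The Evans function is
this functional applied to a flux jump, and the jump is an exact integral.
Second, the functional can be bounded without a spectral gap between slow
modes. Only the signs of their real parts matter, since an exponential weight
on $z$ makes all coupling terms integrable. Third, this bound lets us take weak
limits in the equation, whether or not $\lambda$ stays bounded.

The ingredients have precedents. The flux variables and the use of frequency
regions are taken from \cite{Z1}. Integration across the layer comes from
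\cite{GZ,ZS} and is also used in \cite{Z1}; Proposition \ref{pI}(c) is the
low-frequency formula of \cite{GZ,ZS}, which we reprove. Lemma \ref{frozen} is
the mode count of \cite{MaZ}. For ZND, the use of a single radiation condition
or dual mode is standard \cite{Er,LS,HuZ}. Lemma \ref{key} is an estimate of
Levinson type \cite{Le}, and its closest relative is the variable-coefficient
gap lemma used for the inviscid problem in \cite{Z2}. Exponential weights go
back to Sattinger \cite{Sa}. Quadratic forms are classical in the theory of
dichotomies \cite{Co}, and appear as symmetrizers in \cite{MeZ}.

Our method gives no convergence rate. It also uses that the eigenvalues in (H1)
are distinct, so we do not address the remark in \cite{Z1} that semisimplicity
should be enough. In several space dimensions the slow eigenvalues can
coalesce, and the argument does not apply.

\section{The Evans--Lopatinski determinant for (ZND)}\label{s:ZND}

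In the frame moving with speed $s$, \eqref{rNS} reads
$W_t+F(W)_x=R(W)+\eps(\cB(W)W_x)_x$, where
\[
F=(f(u)-su,\,-sz),\qquad R=k\varphi(u)z\,(q,-1),\qquad \cB=\diag(B,\nu).
\]
Put $A=dF$, $E=dR$ and $[W]=W_+-W_*$. Then $R(W_+)=0$ and $E(W_+)=0$, and only
the $z$-column of $E(W_-)$ is nonzero.

Let $K_+$ be a small closed ball about $W_+$. Let $K_-$ be a thin closed tube
about the arc traced by $\bar W^0$ from $W_-$ to $W_*$; it is contractible,
since $\bar z^0$ is strictly monotone. On $K_+$ all eigenvalues of $A$ are
negative. On $K_-$, by (H1), they are $\alpha_0=-s$, from the $z$-block, and
\[
\alpha_1<\dots<\alpha_{n-1}<0<\alpha_n,
\]
from the $u$-block. Choose corresponding $C^1$ left eigenvectors
$l_0,\dots,l_n$ on $K_-$, each supported in its own block. The Lopatinski
constant of the Neumann shock is
\begin{equation}\label{Delta}
\Delta:=l_n(W_*)[W].
\end{equation}

The interior eigenvalue equation for $\bar W^0$ is
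\begin{equation}\label{znd}
Z'=(E-\lambda)A^{-1}Z,\qquad x\le0,
\end{equation}
with coefficients evaluated at $\bar W^0$. Its limiting matrix is block
triangular, with eigenvalues $(\lambda+k\varphi_-)/s$ and $-\lambda/\alpha_j$,
$1\le j\le n$. So for $\Re\lambda>0$, by Lemma \ref{dich}, the values $Z(0)$ of
solutions decaying at $-\infty$ form an $n$-dimensional analytic subspace
$\E_{ZND}(\lambda)\subset\C^{n+1}$.

\begin{definition}[\cite{Er,JLW,Z1}]
$D_{ZND}(\lambda):=\det\big(\E_{ZND}(\lambda),\ \lambda[W]+R(W_*)\big)$.
\end{definition}

A subspace inside a determinant stands for an analytic basis, and analytic
continuation refers to the subspaces. Determinants are thus defined up to
nonvanishing analytic factors, which we choose freely in each region. In
particular, if $\E_{ZND}=\ker\psi$ for a nonvanishing analytic row vector
$\psi$, we may take $D_{ZND}=\psi\,(\lambda[W]+R(W_*))$.

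\section{The Evans determinant for (rNS)}\label{s:rNS}

\subsection{The first-order system}

Let $y=x/\eps$ and $\zeta=\eps\lambda$. Dots denote $d/dy$ and primes $d/dx$.
Write $\bar W(y)=\bar W^\eps(\eps y)$ for $\eps>0$, and $\bar W=\hat W$ for
$\eps=0$. The linearized eigenvalue problem is
\begin{equation}\label{eig}
\dot Y=(\eps E-\zeta)W,\qquad
Y=AW-(d\cB\,W)\dot{\bar W}-\cB\dot W,
\end{equation}
with coefficients evaluated at $\bar W$. For $\eps=0$ it is the eigenvalue
problem of the viscous Neumann shock.

Split $W=(W_1,W_2)$ and $Y=(Y_1,Y_2)$ so that $\cB=\diag(0,\beta)$, where
$\beta=\diag(b,\nu)$ has size $r$. The blocks $A_{11},A_{12}$ are constant, and
after a linear change of variables $A_{11}$ is real, diagonal and invertible.
Thus $W_1=A_{11}^{-1}(Y_1-A_{12}W_2)$, and \eqref{eig} becomes a system for
$w=(Y,W_2)\in\C^{n+1+r}$:
\begin{equation}\label{sys}
\dot w=\big(G(\bar W,\zeta)+\Theta\big)w,\qquad
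\Theta w:=\big(\eps EW,\ -\beta^{-1}(d\beta\,W)\dot{\bar W}_2\big).
\end{equation}
Here $G(V,\zeta)$ is the matrix of the frozen, nonreacting system
\[
\dot Y=-\zeta W,\qquad \cB(V)\dot W=A(V)W-Y.
\]
It is a direct sum $G_u\oplus G_z$. We identify solutions with their values at
$y=0$.

By (P3), for small $\eps\ge0$ the profiles lie in a fixed compact set on which
(H2) holds, and $\dot{\bar W}$ is uniformly bounded. Moreover, for $M$ large
and then $\eps$ small,
\begin{equation}\label{far}
\bar W(y)\in K_\pm,\qquad
|\dot{\bar W}|+|\Theta|\le C(\eps+e^{-\theta M})\qquad\text{for }\pm y\ge M.
\end{equation}
To see the inclusion in $K_-$, use the outer convergence for $x\le-\delta$, and
note that by \eqref{P3} the profile varies by $O(\delta+e^{-\theta M})$ on
$-\delta\le x\le-M\eps$.

\subsection{Frozen coefficients}

\emph{Small $\zeta$.} For $V\in K_\pm$, the matrix $G(V,0)$ has the kernel
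$\{AW=Y\}$, and it acts on $\{Y=0\}$ by
$N=\beta^{-1}(A_{22}-A_{21}A_{11}^{-1}A_{12})$, which is invertible because $A$
is. For small $\zeta$, the $n+1$ eigenvalues near zero, called \emph{slow},
therefore have a spectral subspace of the form $\{W=S(V,\zeta)Y\}$, with
$S(V,0)=A^{-1}$. On it, $G$ acts by
\begin{equation}\label{slow}
Y\mapsto-\zeta S(V,\zeta)Y.
\end{equation}

\emph{Large $\zeta$.} For $\Re\zeta\ge-1$ write $\zeta+1=\rho^2\omega$, with
$\rho>0$, $|\omega|=1$ and $\Re\omega\ge0$. By \eqref{eig},
\[
\dot W_1=-\zeta A_{11}^{-1}W_1+O(|W|+|Y_2|),\quad
\dot Y_2=-\zeta W_2+O(|W|),\quad
\dot W_2=-\beta^{-1}Y_2+O(|W|).
\]
So for $\rho\ge1$, in the coordinates $h=(\rho^{1/2}W_1,\,Y_2,\,\rho W_2)$, both
$G$ and $G+\Theta$ take the form
\begin{equation}\label{hf}
H+O(\rho^{1/2}),\qquad
H=\diag(-\rho^2\omega A_{11}^{-1},\ \rho H_2),\qquad
H_2=\begin{pmatrix}0&-\omega\\-\beta^{-1}&0\end{pmatrix}.
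\end{equation}
The eigenvalues of $H_2$ are $\pm(\omega/\beta_j)^{1/2}$ with
$\beta_j\in\sigma(\beta)$. Since $|\arg(\omega/\beta_j)|<\pi$, none is
imaginary, and $r$ of them are stable, that is, have negative real part.

\begin{lemma}\label{frozen}
The matrix $A_{11}$ is negative. For $V\in K_\pm$, $\Re\zeta\ge0$ and
$\zeta\ne0$, the matrix $G(V,\zeta)$ has no imaginary eigenvalue and $r$ stable
ones. The matrix $N$ has no imaginary eigenvalue; it has $r$ stable ones on
$K_+$ and $r-1$ on $K_-$.
\end{lemma}

\begin{proof}
If $i\xi$ is an eigenvalue of $G$, then $\zeta\in\sigma(-i\xi A-\xi^2\cB)$. For
$\Re\zeta\ge0$, (H3) and $\nu>0$ force $\xi=\zeta=0$. This excludes imaginary
eigenvalues of $G$ and of $N$, and shows that the number of stable eigenvalues
of $G$ does not depend on $\zeta\neq0$.

For large real $\zeta$, the resolvent of $H$ is $O(1/\rho)$ on the imaginary
axis. By \eqref{hf} the number is therefore $r+m$, where $m$ counts the
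positive entries of $A_{11}$. For small $\zeta>0$, \eqref{slow} gives no stable
slow eigenvalue on $K_+$ and one on $K_-$. So $N$ has $r+m$ stable eigenvalues
on $K_+$ and $r+m-1$ on $K_-$. As $N$ has size $r$, $m=0$.
\end{proof}

\subsection{The stability determinant}

The limit of $G+\Theta$ at $+\infty$ is $G(W_+,\zeta)$. The limit at $-\infty$
is $G(W_*,\zeta)$ if $\eps=0$. If $\eps>0$ it is block triangular, with diagonal
blocks $G_u(W_-,\zeta)$ and $G_z(W_-,\zeta+\eps k\varphi_-)$. For $\Re\zeta>0$,
Lemmas \ref{frozen} and \ref{dich} thus show that the solutions of \eqref{sys}
decaying at $\pm\infty$ form analytic subspaces $\E^\pm$, with $\dim\E^+=r$ and
$\dim\E^-=n+1$.

\begin{definition}
The determinant $\det(\E^-,\E^+)$ is denoted by $D^\eps_{rNS}(\lambda)$ for
$\eps>0$ and by $D_{NS}(\zeta)$ for $\eps=0$.
\end{definition}

For $\gamma\in\R$, let $\E^\pm_\gamma$ be the space of solutions for which
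$e^{-\gamma y}w$ is bounded on $\pm y\ge0$. Call a family of vectors or
subspaces, defined for $\eps\ge0$ and $(\eps,\zeta)$ near $(0,\zeta_0)$,
\emph{regular} if it is analytic in $\zeta$ and jointly continuous at the
points where $\eps=0$. Regular subspaces have regular bases near
$(0,\zeta_0)$, as one sees by writing them as graphs.

\begin{lemma}\label{conv}
Fix a sign $\pm$. Suppose that $G(V,\zeta_0)$ has no eigenvalue of real part
$\gamma$ for any $V\in K_\pm$. Then $\E^\pm_\gamma$ is regular near
$(0,\zeta_0)$, and its elements satisfy, uniformly in $(\eps,\zeta)$,
\begin{equation}\label{bd}
|w(y)|\le Ce^{\gamma y}|w(0)|,\qquad \pm y\ge0.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{dich}, $\E^\pm_\gamma$ is analytic in $\zeta$ and has constant
dimension, and $v=e^{-\gamma y}w$ tends to zero at $\pm\infty$. Take $Q(V)$ from
Lemma \ref{lyap}(a) for the matrices $G(V,\zeta_0)-\gamma$. By \eqref{far},
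$\frac{d}{dy}\langle Q(\bar W)v,v\rangle\ge|v|^2$ on $\pm y\ge M$, for $M$ large
and $(\eps,\zeta)$ near $(0,\zeta_0)$. Lemma \ref{lyap}(b) gives \eqref{bd}.

As $(\eps,\zeta)\to(0,\zeta_1)$, the coefficients of \eqref{sys} converge locally
uniformly in $y$. By \eqref{bd}, every limit of elements of
$\E^\pm_\gamma(\eps,\zeta)$ lies in $\E^\pm_\gamma(0,\zeta_1)$. Since the
dimensions agree, the subspaces converge.
\end{proof}

\section{Region I: $|\eps\lambda|\ll1$}\label{s:I}

Throughout this section $\eps\ge0$ and $\zeta$ are small. Take $Q_N(V)$ from
Lemma \ref{lyap}(a) for the matrices $N(V)$, $V\in K_+\cup K_-$, and fix
\[
\kappa=\min\{\theta/2,\ k\varphi_-/(2s)\},\qquad
0<\gamma\le\kappa/4,\qquad 8\gamma|Q_N|\le1.
\]
The eigenvalues of $N$ then satisfy $|\Re\mu|\ge8\gamma$. By Lemmas
\ref{frozen} and \ref{conv}, with $\zeta_0=0$, the spaces
\[
\E^+_{-\gamma},\qquad \F:=\E^-_{\gamma},\qquad \Sp:=\E^-_{-\gamma}
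\]
are regular, of dimensions $r$, $1$ and $n+2$. For $\Re\zeta>0$ we have
$\E^-\subset\Sp$ and, by dimension, $\E^+=\E^+_{-\gamma}$. We use the last
identity to continue $\E^+$.

\subsection{The shock layer}

At $(\eps,\zeta)=(0,0)$ the flux $Y$ is constant in $y$. Hence
$\E^+=\{Y=0\}$ and $\F\subset\{Y=0\}$. Solutions with $Y=0$ satisfy an equation
for $W_2$ whose matrix tends to $N(W_*)$ at $-\infty$, so $\Sp\cap\{Y=0\}$ is a
line, by Lemma \ref{dich}. This line contains $\F$. It also contains the nonzero
solution $\hat w=(0,\dot{\hat W}_2)$, obtained by differentiating the profile
equation. Thus $\Sp\cap\E^+=\F=\C\hat w$, and $\Sp+\E^+$ is the whole space.

Fix a linear functional $\pi$ on $\C^{n+1+r}$ with $\pi\hat w(0)=1$. By
continuity, for small $(\eps,\zeta)$ the spaces $\Sp$ and $\E^+$ remain
transversal, and there are unique, regular solutions
\[
w^+\in\Sp\cap\E^+,\qquad w^-\in\F,\qquad \pi w^\pm(0)=1.
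\]
Likewise, $w\mapsto Y(0)$ is an isomorphism from
$\Sp_0:=\{w\in\Sp:\pi w(0)=0\}$ onto $\C^{n+1}$, with regular, bounded inverse.

Let $W^\sharp$ equal $W^\pm$ on $\pm y>0$. As $(\eps,\zeta)\to(0,0)$, it tends
pointwise to $\dot{\hat W}$, and $|W^\sharp|\le Ce^{-\gamma|y|}$ by \eqref{bd}.
We integrate the first equation of \eqref{eig} over each half-line and use
dominated convergence. Since $\int\dot{\hat W}dy=[W]$ and
$\int E(\hat W)\dot{\hat W}dy=-R(W_*)$, the result is
\begin{equation}\label{jump}
J:=Y^+(0)-Y^-(0)=\int_\R(\zeta-\eps E)W^\sharp\,dy
=\zeta[W]+\eps R(W_*)+o(\eps+|\zeta|).
\end{equation}

\subsection{The reaction zone}

For $V\in K_-$ put
$G^\eps=G_u(V,\zeta)\oplus G_z(V,\zeta+\eps k\varphi_-)$. By (H1), the matrix
$S$ in \eqref{slow} has simple eigenvalues within each of the two blocks. So
the slow eigenvalues of $G^\eps$ and their eigenprojections are $C^1$ in $V$
and analytic in $(\eps,\zeta)$, with
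\[
\mu_0=\frac{\zeta+\eps k\varphi_-}{s}+O(\eps^2+|\zeta|^2),\qquad
\mu_j=-\frac{\zeta}{\alpha_j}+O(|\zeta|^2)\quad(1\le j\le n).
\]
Define $Tw$ by applying $l_j$ to the $Y$-part of the $j$th eigenprojection of
$w$, for $0\le j\le n$, and appending the $W_2$-part of the complementary
projection. Then $T$ is invertible, respects the $u$- and $z$-blocks, and
satisfies
\begin{equation}\label{T}
\begin{gathered}
TG^\eps T^{-1}=\diag\big(\mu_0,\dots,\mu_n,\ N+O(\eps+|\zeta|)\big),\\
Tw=\big(l_0Y,\dots,l_nY,\ W_2-(A^{-1}Y)_2\big)\quad\text{when }\eps=\zeta=0.
\end{gathered}
\end{equation}

Let $\Omega$ multiply the $z$-block of $w$ by $e^{-\kappa x}$, where $x=\eps y$.
For $y\le-M$ set
\[
v=(v_0,\dots,v_n,v_f)=(v_s,v_f):=e^{-\Phi}\,T(\bar W)\,\Omega w,\qquad
\Phi(y)=\int_{-M}^y\mu_n(\bar W,\zeta)\,d\tilde y.
\]
Then
\begin{equation}\label{v}
\begin{gathered}
\dot v=(\Lambda+P)v,\qquad |P|\le Cp,\qquad p:=\eps e^{\kappa x}+e^{\kappa y},\\
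\Lambda=\diag\big(\mu_0-\eps\kappa-\mu_n,\ \mu_1-\mu_n,\ \dots,\
\mu_{n-1}-\mu_n,\ 0,\ N+O(\eps+|\zeta|)\big),
\end{gathered}
\end{equation}
with $C$ independent of $M$. To check the bound on $P$, note that
$|\dot{\bar W}|+\eps|\bar W-W_-|\le C(\eps e^{\theta x}+e^{\theta y})$ by
\eqref{P3}. This bounds $\dot TT^{-1}$ and every block of $G+\Theta-G^\eps$
except the one by which $z$ forces $u$, which is $O(\eps)$. Conjugation by
$\Omega$ multiplies that block by $e^{\kappa x}$ and the opposite block by
$e^{-\kappa x}$, and $2\kappa\le\theta$.

By Lemma \ref{frozen}, no $\mu_j$ is imaginary when $\Re\zeta>0$, so its real
part has the sign that it has for real $\zeta>0$. Hence
\begin{equation}\label{sign}
\Re\mu_n\le0\le\Re\mu_j\quad(j<n)\qquad\text{for }\Re\zeta\ge0.
\end{equation}
This holds in particular when $\eps=0$. Passing to $\eps>0$ increases
$\Re\mu_0$ by at least $\eps k\varphi_-/(2s)\ge\eps\kappa$, and the $\mu_j$ are
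Lipschitz in $\zeta$. We can therefore fix $\eta_0>0$ so that
\begin{equation}\label{gap}
\Re\Lambda_{jj}\ge-\eps\kappa/2\quad(0\le j\le n)\qquad
\text{for }\Re\zeta\ge-\eps\eta_0.
\end{equation}

\begin{lemma}\label{key}
Fix $M$ large. For small $(\eps,\zeta)$ with $\Re\zeta\ge-\eps\eta_0$, and all
$w\in\Sp$,
\[
|v(y)|\le Ce^{\kappa|x|/2}|w(0)|,\qquad y\le-M.
\]
\end{lemma}

\begin{proof}
Let $\cQ=|v_s|^2+\langle Q_N(\bar W)v_f,v_f\rangle$. By \eqref{v} and
\eqref{gap},
\begin{equation}\label{Q}
\dot\cQ\ge-\eps\kappa\cQ+|v_f|^2-Cp|v|^2.
\end{equation}
Since $8\gamma|Q_N|\le1$ and $p\le\eps+e^{-\kappa M}$, it follows that
$\dot\cQ+4\gamma\cQ\ge\gamma|v_s|^2+\frac14|v_f|^2$. Also $e^{2\gamma y}v\to0$
at $-\infty$, because $w\in\Sp$ and $|\mu_n|+\eps\kappa\le\gamma/2$. Lemma
\ref{lyap}(b), applied to $e^{2\gamma y}v$, gives $\cQ\ge c|v|^2$. Now
\eqref{Q} yields $\dot\cQ\ge-(\eps\kappa+Cp)\cQ$. As
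$\int_{-\infty}^0p\,dy\le2/\kappa$, Gronwall's inequality gives
$\cQ(y)\le Ce^{\kappa|x|}\cQ(-M)$.
\end{proof}

Since $\Lambda_{nn}=0$, the lemma implies
\begin{equation}\label{tail}
|\dot v_n|\le C\big(\eps e^{\kappa x/2}+e^{\kappa y/2}\big)|w(0)|.
\end{equation}
So the \emph{incoming amplitude}
\[
\tau(w):=\lim_{y\to-\infty}v_n(y)
\]
is a linear functional on $\Sp$, analytic in $\zeta$. For $\eps=0$ it exists and
is analytic for all small $\zeta$, because then $p=e^{\kappa y}$ and
$|v|\le Ce^{2\gamma|y|}|w(0)|$.

The component $v_n$ involves only the $u$-block, so $|v_n|\le C|e^{-\Phi}w|$.
Hence $\tau$ vanishes on $\F$. By \eqref{sign}, when $\Re\zeta\ge0$ it vanishes
on every solution that tends to zero at $-\infty$. Define a row vector
$\psi(\eps,\zeta)$ by
\[
\tau(w)=\psi(\eps,\zeta)\,Y(0),\qquad w\in\Sp_0.
\]

\begin{lemma}\label{limit}
Let $\eps\to0^+$, $\eps\lambda\to0$ and $\lambda\to\lambda_0\in\C\cup\{\infty\}$,
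with $\Re\lambda\ge-\eta_0$. Then $\psi(\eps,\eps\lambda)$ tends to a nonzero
limit $\psi_0(\lambda_0)$ that depends only on $\lambda_0$. For finite
$\lambda_0$ with $\Re\lambda_0>0$, $\ker\psi_0(\lambda_0)=\E_{ZND}(\lambda_0)$.
Moreover $\psi_0(\infty)=c_*l_n(W_*)$ with $c_*\neq0$.
\end{lemma}

\begin{proof}
Fix $Y_0$ and take $w\in\Sp_0$ with $Y(0)=Y_0$. As a function of $x$, $v$ solves
\begin{equation}\label{vx}
v'=(\Lambda/\eps+P/\eps)v.
\end{equation}
The matrix $P/\eps$ is a continuous function of
$(x,\bar W^\eps,\partial_x\bar W^\eps,\eps,\zeta)$. By (P3) it converges, locally
uniformly on $x<0$, to a matrix $P^0(x)=O(e^{\kappa x})$ that does not depend on
$\lambda_0$. By Lemma \ref{key}, along a subsequence $v$ converges weak-$*$ to
some $v^0$ in $L^\infty_{\rm loc}(-\infty,0)$. By \eqref{tail}, $v_n$ converges
locally uniformly and $\tau(w)\to v^0_n(-\infty)$. Multiplying the last block of
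\eqref{vx} by $\eps$ and passing to the limit in distributions gives
$Nv^0_f=0$, so $v_f^0=0$. It remains to identify $v^0_s$, which will also show
that the subsequence plays no role.

\emph{Case $\lambda_0=\infty$.} Divide row $j<n$ of \eqref{vx} by $\lambda$.
Since $\Lambda_{jj}/\zeta\to1/\alpha_n-1/\alpha_j>0$, the limit equation is
$v_j^0=0$. Row $n$ then gives $(v_n^0)'=P^0_{nn}v_n^0$. To find the initial
value, fix $L\ge M$. On $-L\le y\le0$ we have $\dot Y\to0$, so the value of
$v_n$ at $y=-L$ tends to $l_n(\hat W(-L))Y_0$. By \eqref{tail}, it differs from
the value at a fixed $x<0$ by $O(|x|+e^{-\kappa L/2})$. Hence
$v^0_n(0^-)=l_n(W_*)Y_0$, and the claim holds with
$c_*=\exp\big(-\int_{-\infty}^0P^0_{nn}\,dx\big)$.

\emph{Case $\lambda_0\in\C$.} Now
$\Phi\to\Phi^0:=\lambda_0\int_x^0d\tilde x/\alpha_n(\bar W^0)$, and $w$ is
bounded on bounded intervals of $x\le0$. Since $Y'=(E-\lambda)W$, along a
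further subsequence $Y$ converges locally uniformly on $x\le0$ to some $Z$ with
$Z(0)=Y_0$. By \eqref{T}, the identity $v_f^0=0$ says that $W$ converges weakly
to $A^{-1}Z$. So $Z$ solves \eqref{znd}, and
\[
v_s^0=e^{-\Phi^0}\big(e^{-\kappa x}l_0Z,\ l_1Z,\ \dots,\ l_nZ\big),\qquad
\psi_0(\lambda_0)Y_0=\lim_{x\to-\infty}e^{-\Phi^0}l_nZ.
\]

To see that $\psi_0(\lambda_0)\ne0$, pass to the limit in the slow rows of
\eqref{vx}. This gives $(v^0_s)'=(\Lambda^0+O(e^{\kappa x}))v^0_s$, where
$\Lambda^0$ is diagonal, $\Re\Lambda^0_{jj}\ge-\kappa/2$ and $\Lambda^0_{nn}=0$.
Given $x_0<0$, choose $Y_0$ so that $v_s^0(x_0)=(0,\dots,0,1)$. Gronwall's
inequality gives $|v^0_s|\le Ce^{\kappa(x_0-x)/2}$ for $x\le x_0$. Hence
$v_n^0(-\infty)=1+O(e^{\kappa x_0})$, which is nonzero for large $|x_0|$.

Finally, if $\Re\lambda_0>0$ then $|e^{-\Phi^0}|\le1$, so $\psi_0(\lambda_0)$
annihilates $\E_{ZND}(\lambda_0)$. Both this space and $\ker\psi_0(\lambda_0)$
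have dimension $n$.
\end{proof}

\subsection{Convergence to $D_{ZND}$}

\begin{proposition}\label{pI}
There is $c_0>0$ such that, for small $\eps>0$, the spaces $\E^\pm$ continue
analytically to $\{|\eps\lambda|<c_0,\ \Re\lambda>-\eta_0\}$. For $\eps=0$ they
continue to $|\zeta|<c_0$, and $\E_{ZND}$ continues to $\Re\lambda>-\eta_0$. With
suitable normalizations:
\begin{itemize}
\item[(a)] $D^\eps_{rNS}\to D_{ZND}$ locally uniformly on $\Re\lambda>-\eta_0$,
and $D^\eps_{rNS}(0)=0$;
\item[(b)] $D^\eps_{rNS}(\lambda)/\lambda\to c_*\Delta$ as $\eps\to0$,
$\lambda\to\infty$ and $\eps\lambda\to0$, with $\Re\lambda>-\eta_0$;
\item[(c)] $D_{NS}(\zeta)=\zeta(\Delta+o(1))$ as $\zeta\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\eps>0$, Lemma \ref{limit} and the compactness of $\C\cup\{\infty\}$ show
that $\psi\ne0$ once $\eps$ and $\zeta$ are small. For $\eps=\zeta=0$ we have
$v_n=l_n(\hat W)Y$ with $Y$ constant, so $\psi(0,0)=l_n(W_*)$, and
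$\psi(0,\zeta)\neq0$ for small $\zeta$. Thus $\ker\tau$ is an analytic subspace
of $\Sp$ of dimension $n+1$. For $\Re\zeta>0$ it contains $\E^-$ and hence
equals it. This is the continuation of $\E^-$.

Complete $w^+$ to a basis of $\E^+$. The other $r-1$ vectors span a complement
of $\Sp$, by transversality. So $\det(\E^-,\E^+)$ is a nonvanishing analytic
multiple of $\tau(w^+)$. Since $\tau(w^-)=0$ and $w^+-w^-\in\Sp_0$,
\[
\tau(w^+)=\psi(\eps,\zeta)\,J.
\]
For $\eps=0$ take $D_{NS}=\psi J$; then \eqref{jump} gives (c). For $\eps>0$ take
$D^\eps_{rNS}=\psi J/\eps$; then \eqref{jump} gives
\begin{equation}\label{formula}
D^\eps_{rNS}(\lambda)=\psi(\eps,\eps\lambda)
\big(\lambda[W]+R(W_*)+o(1+|\lambda|)\big)
\qquad\text{as }\eps,\ \eps\lambda\to0.
\end{equation}
By Lemma \ref{limit}, $\psi(\eps,\eps\lambda)\to\psi_0(\lambda)$ locally
uniformly. So $\psi_0$ is analytic, its kernel continues $\E_{ZND}$, and we may
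take $D_{ZND}=\psi_0\,(\lambda[W]+R(W_*))$. The limits in (a) and (b) now follow
from \eqref{formula}.

Lastly, for $\zeta=0$ the pair $W=\dot{\bar W}$, $Y=\eps R(\bar W)$ solves
\eqref{eig}. By \eqref{P3} it is $O(e^{-\theta y})$ at $+\infty$ and tends to zero
at $-\infty$. It therefore lies in $\E^+\cap\ker\tau$, and $D^\eps_{rNS}(0)=0$.
\end{proof}

\section{Region II: $|\eps\lambda|\sim1$}

\begin{proposition}\label{pII}
Let $\Re\zeta_0\ge0$ and $\zeta_0\neq0$. For small $\eps\ge0$, the spaces
$\E^\pm$ continue analytically to a fixed disc about $\zeta_0$. With suitable
normalizations, $D^\eps_{rNS}(\zeta/\eps)\to D_{NS}(\zeta)$ uniformly on this
disc.
\end{proposition}

\begin{proof}
By Lemma \ref{frozen}, Lemma \ref{conv} applies with $\gamma=0$ for both signs.
The spaces $\E^\pm_0$ equal $\E^\pm$ for $\Re\zeta>0$, and we take the
determinant of regular bases.
\end{proof}

\section{Region III: $|\eps\lambda|\gg1$}

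\begin{proposition}\label{pIII}
There is $C_1$ such that, for small $\eps\ge0$, the spaces $\E^\pm$ continue
analytically to $\{|\zeta|>C_1,\ \Re\zeta>-1\}$ and satisfy
$\E^+\cap\E^-=\{0\}$ there.
\end{proposition}

\begin{proof}
We use the coordinates $h$ of \eqref{hf}, which are valid for all $y\in\R$. Take
$Q_2(V,\omega)$ from Lemma \ref{lyap}(a) for $H_2$, and put $Q=\diag(I,Q_2)$. Fix
$0<\sigma\le1/2$ with $2\sigma|Q_2|\le1$. Since $A_{11}<0$ and $\Re\omega\ge0$,
\[
\Re\langle Q(H+\sigma\rho)h,h\rangle\ge\sigma\rho|h|^2.
\]
For large $\rho$ the left side stays positive definite under perturbations of
$H$ of size $O(\rho^{1/2})$. No eigenvalue can therefore cross the line
$\Re\mu=-\sigma\rho$ under such perturbations. So the limiting matrices of
\eqref{sys}, like $H$, have no eigenvalue on this line and $r$ to its left.

By Lemma \ref{dich}, the spaces $\E^+_{-\sigma\rho}$ and $\E^-_{-\sigma\rho}$
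have dimensions $r$ and $n+1$. They are analytic in $\zeta$, because small
changes of the weight do not alter them. For $\Re\zeta>0$ we have
$\E^+_{-\sigma\rho}\subset\E^+$ and $\E^-\subset\E^-_{-\sigma\rho}$, with
equality by dimension. So these spaces continue $\E^\pm$.

Since $\dot Q=O(1)$, the function
$e^{2\sigma\rho y}\langle Q(\bar W,\omega)h,h\rangle$ is strictly increasing on
$\R$ along every nonzero solution. For a solution in both spaces it would tend
to zero at both ends, which is impossible.
\end{proof}

\appendix

\section{Asymptotic ODE theory}

The first lemma is the classical roughness of exponential dichotomies, applied
to $e^{-\gamma y}w$; see \cite[Lecture 4]{Co}, and \cite{S} for analytic
dependence. We use it only for one fixed $\eps$ at a time.

\begin{lemma}\label{dich}
Let $H(y,\zeta)$ be continuous, analytic in $\zeta$, and convergent as
$y\to\pm\infty$ to $H_\pm(\zeta)$, locally uniformly in $\zeta$. Suppose that
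$H_\pm(\zeta)$ has no eigenvalue of real part $\gamma$. Then the solutions of
$\dot w=Hw$ for which $e^{-\gamma y}w$ is bounded on $\pm y\ge0$ form a subspace
analytic in $\zeta$. Its dimension is the number of eigenvalues $\mu$ of
$H_\pm$ with $\pm(\Re\mu-\gamma)<0$. For these solutions $e^{-\gamma y}w$ decays
exponentially.
\end{lemma}

\begin{lemma}\label{lyap}
(a) Let $H(a)$ be a continuous family of matrices without imaginary
eigenvalues, with $a$ in a compact subset of a Euclidean space. Then there are
Hermitian matrices $Q(a)$, smooth in $a$, with
$\Re\langle QHv,v\rangle\ge|v|^2$ for all $v$.

(b) On a half-line $\pm y\ge M$, let $Q(y)$ be Hermitian with $|Q|\le C$.
Suppose that $|\dot v|\le C|v|$, that $v\to0$ at $\pm\infty$, and that
$\frac{d}{dy}\langle Qv,v\rangle\ge c|v|^2$ with $c>0$. Then
\[
c'|v(y)|^2\le\mp\langle Qv,v\rangle(y)\le C|v(\pm M)|^2,
\]
where $c'>0$ depends only on $c$ and $C$.
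\end{lemma}

\begin{proof}
(a) Conjugate a single matrix to a Jordan form with small off-diagonal entries.
Take $Q$ to be a large positive constant on the unstable blocks and its negative
on the stable ones. The strict inequality is open in $H$ and convex in $Q$, so a
partition of unity completes the proof.

(b) Integration to $\pm\infty$ gives
$\mp\langle Qv,v\rangle(y)\ge c\,\big|\int_y^{\pm\infty}|v|^2\big|$. This is at
least $c'|v(y)|^2$, because $|\dot v|\le C|v|$. The upper bound follows from
monotonicity.
\end{proof}

\section{The degenerate case $D_{ZND}\equiv0$}\label{s:ex}

This appendix is not used in the proof of Theorem \ref{main}. It shows that the
exception in the last sentence of the theorem is needed.

\begin{proposition}
There is a system satisfying (H0)--(H3) and (P1)--(P3) for which $\bar W^\eps$
is weakly stable for all small $\eps$, while $D_{ZND}\equiv0$.
\end{proposition}

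\begin{proof}
\emph{The system.} Take $n=2$, $s=k=\nu=1$, $B=I$, $q=0$, and
\[
f(u)-u=\big(-u_1+a(u_2),\ \ g(u_2)+2u_1\chi(e^L(1-u_2))\big),
\]
where $L>0$ will be large and $a,g,\chi$ are smooth. Here $g<0$ on $(0,1)$;
$a(t)=1$ and $g(t)=-2t$ near $t=0$; $a(t)=0$ and $g(t)=t-1$ for $t\ge\frac12$;
and $\chi$ equals $1$ near $0$ and is supported in $(-\frac12,\frac12)$. Let
$\varphi\ge0$ be a smooth function of $u_2$, equal to $1$ near $1$ and to $0$
near $0$. Put $u_-=u_*=(0,1)$ and $u_+=(1,0)$. The eigenvalues of $df-1$ are
$\pm1$ at $u_*$ and $-1,-2$ at $u_+$, so (H0)--(H3) hold.

The shock profile is given by $\dot{\hat u}_2=g(\hat u_2)$ and
$\dot{\hat u}_1=-\hat u_1+a(\hat u_2)$, with $\hat u=(0,1-e^y/2)$ for $y\le0$. We
have $\bar W^0=(u_*,e^x)$ for $x<0$, and $\bar u^\eps=\hat u(x/\eps)$. The
component $\bar z^\eps$ solves $\ddot z+\dot z=\eps\varphi(\hat u)z$. To the left
of a fixed $y$-interval it is $(1+O(\eps))e^{(\eps+O(\eps^2))y}$, and to the
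right it is $1+O(\eps)e^{-y}$. This gives (P1)--(P3). Since $q=0$, the $u$-block
of \eqref{znd} has constant coefficients, and
$\E_{ZND}=\{Z:(1,1,0)Z=0\}$. This space contains
$\lambda[W]+R(W_*)=(\lambda,-\lambda,-1)$, so $D_{ZND}\equiv0$.

\emph{Weak stability.} Suppose that $(u,z)$ is an eigenfunction with
$\Re\zeta>0$. If $u=0$, then $z=0$ by an energy estimate. So
$U=\int_{-\infty}^yu$ is a nonzero, exponentially decaying solution of
\[
\ddot U=\begin{pmatrix}-1&a'(\hat u_2)\\2\chi_L&g'(\hat u_2)\end{pmatrix}\dot U
+\zeta U,\qquad \chi_L(y):=\chi(e^{y+L}/2).
\]
Pairing with $U$ shows that $|\zeta|\le C$, independently of $L$. Let
$\mu=(\sqrt{1+4\zeta}-1)/2$. Let $\phi$ be the solution of
$\ddot\phi=g'(\hat u_2)\dot\phi+\zeta\phi$ that is a multiple of
$e^{-(1+\sqrt{1+\zeta})y}$ near $+\infty$ and equals
$e^{-\mu y}+{\rm const}\cdot e^{(1+\mu)y}$ for $y\le0$. This normalization is
possible for $\Re\zeta\ge0$, because a solution with no $e^{-\mu y}$ term would
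satisfy $\int(|\dot\phi|^2+\zeta|\phi|^2)/|\dot{\hat u}_2|\,dy=0$. Thus $\phi$ is
analytic near $\Re\zeta\ge0$, and $\phi=\hat u_2$ at $\zeta=0$.

We have $U_1=c_1e^{\mu y}$ for $y\le0$ and $U_2=c_2\phi$ for $y\ge-L$, with
$(c_1,c_2)\ne0$. Variation of constants, with one integration by parts, gives
\[
c_2=\frac{c_1e^{-2L\mu}}{1+2\mu}\int\dot\chi_0\,e^{2\mu y}\,dy,\qquad
c_1=-\frac{c_2}{1+2\mu}\int e^{-\mu y}a'(\hat u_2)\dot\phi\,dy.
\]
Hence $e^{2L\mu}=m(\zeta)$, where $m$ is independent of $L$, analytic near
$\Re\zeta\ge0$, real for real $\zeta$, and satisfies $m(0)=1$. On the half-disc
$\Re\zeta\ge0$, $|\zeta|\le C$, it follows that
$|m|\le1+C'(\Re\zeta+|\zeta|^2)$. There also
$\Re\mu\ge c(\Re\zeta+|\zeta|^2)$, since $\mu=\zeta-\zeta^2+O(\zeta^3)$ and
$\Re\mu>0$ for $\zeta\ne0$. For large $L$ we get $|m|<|e^{2L\mu}|$, a
contradiction.
\end{proof}

\end{document}
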